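\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{te}{Theorem}[section]
\newtheorem{lem}[te]{Lemma}
\newtheorem{pr}[te]{Proposition}
\theoremstyle{remark}
\newtheorem{re}[te]{Remark}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}

\begin{document}

\title[Gauss sums on monomial curves]{A short proof of the sharp $L^2$
restriction estimate for Gauss sums on monomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Demeter's $L^2$ bounds for weighted Gauss sums
restricted to monomial curves, and remove the logarithmic loss from the upper
bound. Each term of the sum is cut in two at the point where the mixed
derivative of the phase changes sign. After this cut, one integration by parts
and Schur's test give the sharp exponent. The same argument covers curves of
finite type.
\end{abstract}

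\maketitle

\section{Introduction}

Demeter and Langowski \cite{DL} showed that weighted Gauss sums exhibit square
root cancellation in $L^2$ along graphs of nonvanishing curvature. As usual,
$e(z)$ stands for $\exp(2\pi iz)$.

\begin{te}[\cite{DL}]
If $\phi\in C^2[-1,1]$ is real valued and $\phi''$ has no zeros, then
$$\Big\|\sum_{n=-N}^Na_ne(nx+n^2\phi(x))\Big\|_{L^2(-1,1)}\lesssim_\phi\|a\|_2$$
for all complex coefficients $a_n$.
\end{te}

Demeter \cite[Theorem 1.2]{D} then found that a power of $N$ is lost on the
flat curves $\phi(x)=-x^k$. He proved the following theorem, with an extra
factor $(\log N)^{O(1)}$ in the upper bound. We give a simpler proof, in which
this factor does not arise.

\begin{te}\label{main}
For integers $k\ge3$ and $N\ge1$, denote by $\mathcal B_{N,k}$ the best
constant in
$$\Big\|\sum_{n=-N}^Na_ne(nx-n^2x^k)\Big\|_{L^2(-1,1)}
\le\mathcal B_{N,k}\|a\|_2,\qquad a_n\in\C.$$
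Then, with implicit constants depending only on $k$,
$$N^{\frac{k-2}{6(k-1)}}\lesssim\mathcal B_{N,k}\lesssim N^{\frac{k-2}{6(k-1)}}.$$
\end{te}

Section \ref{s2} contains the lower bound. The example is essentially that of
\cite{D}, and only its verification is shortened.

The main point is the upper bound, proved in Section \ref{s3}. The inner product
of two terms of the sum is an oscillatory integral that may have a critical
point. Because of this, Schur's test applied to the Gram matrix gives only the
exponent $\frac{k-2}{4(k-1)}$. In \cite{D} the sharp exponent is reached by
finding stationary phase asymptotics for the entries, squaring the matrix, and
estimating the resulting exponential sums in four regimes.

We remove the critical points instead. Let $v_n(x)$ be the mixed derivative, in
$n$ and $x$, of $nx-n^2x^k$. The phase of the $(n,m)$ entry is critical where
$v_n+v_m=0$, which for $n\ne m$ forces $v_n$ and $v_m$ to have opposite signs.
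We therefore split the $n$th term according to the sign of $v_n$, and treat the
two resulting sums separately. Neither of the two new Gram matrices has a
critical point in any off-diagonal entry, and Schur's test becomes sharp. The
only tools are the two textbook lemmas proved in Section \ref{s5}.

The geometry behind this is classical. After rescaling, our phase is
$\lambda(\xi y-\xi^2y^k)$ with $\lambda=N^{\frac{k-2}{k-1}}$, and it has a
two-sided fold. The loss in Theorem \ref{main} is the factor $\lambda^{1/6}$
known for such folds from Melrose--Taylor \cite{MT} and Pan--Sogge \cite{PS}.
Separating the regions where the mixed derivative has a fixed sign is also a
known device, see Phong--Stein \cite{PhS}, Comech \cite{C} and the survey
\cite{GS}. There it is combined with a dyadic decomposition in the size of that
derivative and with almost orthogonality. Our observation is that one sharp cut
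makes both of these unnecessary. Sharp cutoffs are used together with $TT^*$ and
van der Corput's lemma by Carbery, Christ and Wright \cite{CCW}. Van der Corput
bounds and a Schur-type argument, without any cut, are used in \cite{HJWW} for a
class of curves on which no power of $N$ is lost. We rely on none of these
results.

Section \ref{s4} extends the upper bound to curves of finite type, confirming a
suggestion made in \cite{D}. It is not needed for Theorem \ref{main}.

\section{Lower bounds}\label{s2}

From now on, constants implicit in $\lesssim$ and $\sim$ may depend on $k$. Put
$$\beta=\frac1{k-1},\qquad \psi_n(x)=nx-n^2x^k,\qquad v_n(x)=1-2knx^{k-1}.$$
In this notation Theorem \ref{main} says that
$\mathcal B_{N,k}^2\sim N^{\frac{1-\beta}3}$. Both bounds come from the formula
\begin{equation}\label{der}
\psi_n'(x)-\psi_m'(x)=(n-m)\big(1-k(n+m)x^{k-1}\big)
=(n-m)\frac{v_n(x)+v_m(x)}2.
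\end{equation}

\begin{pr}
For all $N\ge1$ we have $\mathcal B_{N,k}^2\gtrsim N^{\frac{1-\beta}3}$.
\end{pr}

\begin{proof}
Let
$$x_N=(2kN)^{-\beta},\qquad M=(6k)^{-\frac13}N^{\frac{2+\beta}3},\qquad
I=\Big[\Big(1-\frac MN\Big)x_N,\;x_N\Big].$$
Note that $M<N$, so $I\subset(0,1)$. For $N-M\le n\le N$ and $x\in I$,
$$0\le v_n(x)=1-\frac nN\Big(\frac x{x_N}\Big)^{k-1}
\le1-\Big(1-\frac MN\Big)^k\le\frac{kM}N.$$
By \eqref{der}, $|\psi_n'-\psi_N'|\le kM^2/N$ on $I$. Hence $\psi_n-\psi_N$
varies on $I$ by at most
$$\frac{kM^2}N|I|=\frac{kM^3x_N}{N^2}\le\frac16.$$
Choose $a_n=e(\psi_N(x_N)-\psi_n(x_N))$ for $N-M\le n\le N$, and let the other
coefficients vanish. The number of nonzero coefficients is $\|a\|_2^2\ge M$. For
$x\in I$, each nonzero term $a_ne(\psi_n(x)-\psi_N(x))$ has real part at least
$\cos\frac\pi3=\frac12$. Therefore
$$\int_I\Big|\sum_na_ne(\psi_n(x))\Big|^2dx\ge\frac14|I|\,\|a\|_2^4
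\ge\frac14M|I|\,\|a\|_2^2,$$
and $M|I|=M^2x_N/N\sim N^{\frac{1-\beta}3}$.
\end{proof}

\section{$L^2$ upper bounds}\label{s3}

Let $K\ge1$. Let $\Lambda$ be one of the blocks $[K,2K)\cap\Z$ and
$(-2K,-K]\cap\Z$, and let $J$ be one of the intervals $(0,1)$ and $(-1,0)$. We
will show that
\begin{equation}\label{block}
\Big\|\sum_{n\in\Lambda}a_ne(\psi_n)\Big\|_{L^2(J)}^2
\lesssim K^{\frac{1-\beta}3}\|a\|_2^2.
\end{equation}
This implies the upper bound in Theorem \ref{main}. Indeed, the term $n=0$
contributes $\sqrt2|a_0|$ to the norm, and we may add up the blocks with
$K=2^j\le N$ by the triangle inequality. Since $\beta<1$, the geometric sum
$\sum_{2^j\le N}2^{j\frac{1-\beta}6}$ is $O(N^{\frac{1-\beta}6})$.

Each $v_n$ is monotonic on $J$, so it divides $J$ into two intervals, one of
which may be empty:
$$E_n^+=\{x\in J:\ v_n(x)\ge0\},\qquad E_n^-=\{x\in J:\ v_n(x)<0\}.$$
On $J$, the sum in \eqref{block} equals $F^++F^-$, where
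$$F^\pm=\sum_{n\in\Lambda}a_ne(\psi_n)1_{E_n^\pm}.$$
It is enough to bound $F^+$ and $F^-$ separately. Fix the sign and drop it from
the notation. Then
\begin{equation}\label{gram}
\|F\|_{L^2(J)}^2=\sum_{n,m\in\Lambda}a_n\overline{a_m}c_{n,m},\qquad
c_{n,m}=\int_{E_n\cap E_m}e(\psi_n(x)-\psi_m(x))\,dx.
\end{equation}

\begin{lem}\label{entries}
If $n,m\in\Lambda$ and $h=|n-m|\ne0$, then
$$|c_{n,m}|\lesssim\min\Big\{\frac K{h^2},\ \frac1{\sqrt{K^\beta h}}\Big\}.$$
\end{lem}

\begin{proof}
Let $\Phi=\psi_n-\psi_m$. The set $I=E_n\cap E_m$ is an interval, and $\Phi'$ is
monotonic on it by \eqref{der}.

For the first bound we use the identity
\begin{equation}\label{id}
nv_m-mv_n=n-m.
\end{equation}
Since $v_n$ and $v_m$ have the same sign on $I$, it gives
$$h\le2K(|v_n|+|v_m|)=2K|v_n+v_m|\quad\text{on }I.$$
By \eqref{der}, $|\Phi'|\ge h^2/(4K)$ on $I$. Lemma \ref{vdc} now yields
$|c_{n,m}|\lesssim K/h^2$.

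For the second bound, put $r=(k|n+m|)^{-\beta}$. Then $r\le K^{-\beta}$, because
$n$ and $m$ lie in the same block. By \eqref{der} and the inequality
$|1-t^{k-1}|\ge|1-t|$ for $t\ge0$,
\begin{equation}\label{near}
|\Phi'(x)|\ge h\,\Big|1-\Big(\frac{|x|}r\Big)^{k-1}\Big|
\ge\frac hr\,\big||x|-r\big|.
\end{equation}
The points of $I$ with $\big||x|-r\big|<\sqrt{r/h}$ form an interval of length
at most $2\sqrt{r/h}$, on which we estimate the integral trivially. The rest of
$I$ consists of at most two intervals. There $|\Phi'|\ge\sqrt{h/r}$, and Lemma
\ref{vdc} applies. Altogether $|c_{n,m}|\lesssim\sqrt{r/h}$.
\end{proof}

We can now prove \eqref{block}. The two bounds of the lemma agree when $h$
equals $M=K^{\frac{2+\beta}3}$. As $|c_{n,n}|\le1$, we get for each
$n\in\Lambda$
$$\sum_{m\in\Lambda}|c_{n,m}|
\lesssim1+\sum_{1\le h\le M}\frac1{\sqrt{K^\beta h}}+\sum_{h>M}\frac K{h^2}
\lesssim1+\sqrt{\frac M{K^\beta}}+\frac KM=1+2K^{\frac{1-\beta}3}.$$
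Applying Lemma \ref{schur} to \eqref{gram} gives
$\|F\|_{L^2(J)}^2\lesssim K^{\frac{1-\beta}3}\|a\|_2^2$. This proves
\eqref{block}, and with it Theorem \ref{main}. \qed

\section{Related results}\label{s4}

The remark closing Section 3 of \cite{D} suggests that the upper bound should
hold for all $\phi\in C^{k+1}$ whose derivative has finitely many zeros, each of
order $k-1$. An argument is given there for $k=3$. Our proof hardly uses the
monomial, and it settles the question for every $k$.

\begin{te}
Let $k\ge3$, and let $\phi\in C^k[-1,1]$ be real valued. If
$\phi',\ldots,\phi^{(k)}$ have no common zero, then
$$\Big\|\sum_{n=-N}^Na_ne(nx-n^2\phi(x))\Big\|_{L^2(-1,1)}
\lesssim_\phi N^{\frac{k-2}{6(k-1)}}\|a\|_2.$$
\end{te}

\begin{proof}
Redefine $\psi_n(x)=nx-n^2\phi(x)$ and $v_n=1-2n\phi'$. Then \eqref{id} still
holds, and so does \eqref{der} with $\phi'(x)$ in place of $kx^{k-1}$. By
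compactness, it suffices to prove \eqref{block} for all sufficiently short open
intervals $J\subset(-1,1)$ having a given $x_0\in[-1,1]$ as an endpoint. We keep
the notation $\Phi$, $h$ and let constants depend on $\phi$ and $x_0$.

Suppose first that $\phi'(x_0)\ne0$, so $|\phi'|\sim1$ on $J$. For bounded $K$,
\eqref{block} follows from Cauchy--Schwarz. For large $K$ we have
$|\Phi'|\gtrsim Kh$ and $|\Phi''|\lesssim Kh$ on $J$, so \eqref{ibp} below gives
$|\int_Je(\Phi)|\lesssim(Kh)^{-1}$. The Gram matrix of the functions
$e(\psi_n)$ on $J$ thus has absolute row sums $O(1)$, and Lemma \ref{schur}
applies.

Suppose next that $\phi'(x_0)=0$, and let $\ell\in[2,k]$ be the least positive
integer with $\phi^{(\ell)}(x_0)\ne0$. By Taylor's formula,
$$|\phi'(x)|\sim|x-x_0|^{\ell-1},\qquad|\phi''(x)|\sim|x-x_0|^{\ell-2}
\qquad(x\in J).$$
Hence $\phi'$ is monotonic on $J$, and so are $v_n$ and $\Phi'$. Moreover,
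$g=|\phi'|^\beta$ satisfies
$$|g'(x)|\sim|x-x_0|^{(\ell-1)\beta-1}\gtrsim1\qquad(x\in J).$$
Now \eqref{near} holds with $r=|n+m|^{-\beta}$ and with $g(x)$ in place of
$|x|$. The set $\{x\in J:|g(x)-r|<\sqrt{r/h}\}$ is an interval of length
$O(\sqrt{r/h})$. The rest of Section \ref{s3} applies unchanged.
\end{proof}

\begin{re}
The same cut reproves the one-dimensional fold estimate of \cite{PS} in the
following form. Let $S\in C^3([0,1]^2)$ be real, with $|S_{xxy}|\ge1$ and
$|S_{xyy}|\ge1$. Then for $\lambda>0$ the operator
$$Tf(x)=\int_0^1e(\lambda S(x,y))f(y)\,dy$$
has norm $O(\lambda^{-1/3})$ on $L^2(0,1)$.

To see this, restrict the kernel to $\{S_{xy}\ge0\}$ or to $\{S_{xy}<0\}$. The
kernel of $T^*T$ is then the integral of $e(\lambda\Phi)$ over an interval,
where $\Phi=S(\cdot,y)-S(\cdot,z)$. We have $|\Phi''|\ge|y-z|$. For $x$ in that
interval, the monotonic function $S_{xy}(x,\cdot)$ keeps its sign between $y$
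and $z$, so $|\Phi'(x)|\ge\frac12|y-z|^2$. As in Lemma \ref{entries}, the kernel
of $T^*T$ is bounded by a constant times
$$\min\big\{(\lambda|y-z|^2)^{-1},\ (\lambda|y-z|)^{-1/2}\big\}.$$
This has integral $O(\lambda^{-2/3})$ in $z$, and the integral form of Lemma
\ref{schur} gives the claim.
\end{re}

\section{Auxiliary results}\label{s5}

Both lemmas are standard. The first is due to van der Corput, see
\cite[Chapter VIII]{S}, and the second to Schur.

\begin{lem}[First derivative test for integrals]\label{vdc}
Let $I$ be a bounded interval and let $\Phi\in C^2(I)$ be real. If $\Phi'$ is
monotonic and $|\Phi'|\ge\mu>0$ on $I$, then $|\int_Ie(\Phi)|\le1/\mu$.
\end{lem}

\begin{proof}
By a limiting argument we may take $I=[s,t]$. Whenever $\Phi'$ has no zero on
$[s,t]$, integration by parts gives
\begin{equation}\label{ibp}
2\pi\Big|\int_s^te(\Phi)\Big|\le\frac1{|\Phi'(s)|}+\frac1{|\Phi'(t)|}
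+\int_s^t\Big|\Big(\frac1{\Phi'}\Big)'\Big|.
\end{equation}
By monotonicity the last integral equals $|1/\Phi'(t)-1/\Phi'(s)|$, so the right
side is at most $4/\mu$.
\end{proof}

\begin{lem}[Schur's test]\label{schur}
Every finite Hermitian matrix $(c_{n,m})$ satisfies
$$\Big|\sum_{n,m}a_n\overline{a_m}c_{n,m}\Big|
\le\|a\|_2^2\,\max_n\sum_m|c_{n,m}|.$$
\end{lem}

\begin{proof}
Use $|a_na_m|\le\frac12(|a_n|^2+|a_m|^2)$ and $|c_{n,m}|=|c_{m,n}|$.
\end{proof}

\end{document}
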